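# Fake stationarity of rough Volterra equations: convergence, existence and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pagès showed that a mean-reverting stochastic Volterra equation can be given constant mean and variance by a deterministic "stabilizer" when σ² is a quadratic polynomial. Under smallness and moment conditions, he also showed that the time-shifted solutions are tight, with weakly stationary limit points. We prove that they converge to a single strictly stationary process. The convergence holds in quadratic Wasserstein distance on path space, for square-integrable initial data, up to the optimal threshold and at the optimal rate. We then address his question about other coefficients. Constant mean and variance can be achieved for every non-vanishing Lipschitz σ. For rough kernels, his stricter "type I" regime does not exist for generic σ, and constant marginals ("type II") occur only in the Gaussian case.

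## 1. Setting and results

### 1.1 Setting

Let $W$ be a Brownian motion independent of $X_0\in L^2$, let $\lambda>0$, and let $\varsigma\ge0$ be a locally bounded Borel function. Consider
$$X_t=X_0+\lambda\int_0^tK(t-s)(m-X_s)\,ds+\int_0^tK(t-s)\varsigma(s)\sigma(X_s)\,dW_s .\tag{1}$$
After a translation we take $m=0$. We assume throughout:

**(K)** $K$ is completely monotone on $(0,\infty)$, and $K(t)\sim K_0t^{\alpha-1}$ as $t\downarrow0$, with $K_0>0$ and $\alpha\in(\frac12,1]$.

This covers the fractional kernel $t^{\alpha-1}/\Gamma(\alpha)$, its exponentially damped version, and positive finite sums of exponentials. We call $K$ *rough* if $\alpha<1$.

Define $f$ by $f+\lambda K*f=\lambda K$, and put
$$R(t)=1-\int_0^tf,\qquad R_\infty=\lim_{t\to\infty}R(t)\in[0,1),\qquad V=1-R^2,\qquad b=\varsigma/\lambda .$$
For the fractional kernel with $\alpha<1$, one has $R_\infty=0$ and $R(t)\sim t^{-\alpha}/(\lambda\Gamma(1-\alpha))$ at infinity. By variation of constants ([ALP, Lemma 2.5], [P, Proposition 2.1]), (1) is equivalent to
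$$X_t=R(t)X_0+\int_0^tf(t-s)b(s)\sigma(X_s)\,dW_s.\tag{2}$$
For Lipschitz $\sigma$ there is a unique continuous solution, and $E\sup_{t\le T}X_t^2<\infty$ for all $T$ [JP, Theorem 1.1].

Suppose $\operatorname{Var}X_0>0$. Following [P], $X$ is a fake stationary regime

- of **type I** if $EX_t$, $\operatorname{Var}X_t$ and $E\sigma^2(X_t)$ are all constant;
- of **type II** if the law of $X_t$ is constant.

*Pagès's stabilizer* with parameter $c>0$ is $b=\sqrt{cg}$, where $f^2*g=V$. Lemma 5 below shows that $g$ exists and increases to $g_\infty=(1-R_\infty^2)/\|f\|_2^2$.

### 1.2 Previous results

Pagès [P] proved that a constant $\varsigma$ gives no non-degenerate stationary solution unless $K$ is constant (he assumes $R_\infty=0$). With the stabilizer, he obtained type I regimes for $\sigma^2=\kappa_0+\kappa_1x+\kappa_2x^2$ and Gaussian type II regimes for constant $\sigma$.

His main long-run result [P, Theorems 4.4 and 5.2] says that the shifts $X_{T+\cdot}$ are tight and that, in a type I regime, all limit points are weakly stationary with the same covariance. For the fractional kernel and quadratic $\sigma^2$ it assumes
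$$c\kappa_2<\frac{2\alpha-1}{4},\qquad X_0\in L^p\ \text{ for some } p>\frac1{2\alpha-1}.$$
He leaves open the uniqueness of the limit. He also asks about other coefficients $\sigma$, and reports numerical tests suggesting that type I regimes exist for a wide class of them [P, §6].

Gnabeyeu and Pagès extended the theory to time-dependent drifts and gamma kernels [GP1], and to $\alpha\in(1,\frac32)$ [GP2]. Their examples still have quadratic $\sigma^2$, their type II examples are Gaussian, and they obtain a family of weakly stationary limit points. Uniqueness is explicitly left open in the remarks on [GP1, Theorem 4.6]. For the affine (square-root) model, Gnabeyeu, Pagès and Rosenbaum [GPR] obtain limit laws and stationary processes from the affine structure.

For time-homogeneous coefficients, stationary solutions and limit theorems are given in [C, FJ, BBF, BBCF, H]. The contraction construction of a stationary solution used below is standard; see [C]. The path-continuous theory of [BBCF] is set in $L^p$ with $p>2$.

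### 1.3 New results

Extend $W$ to a two-sided Brownian motion independent of $X_0$. We use the filtration generated by $X_0$ and the past increments of $W$.

**Theorem 1 (convergence).** *Let $\sigma$ be $L$-Lipschitz, $X_0\in L^2$ and $b=\sqrt{cg}$, with $cL^2(1-R_\infty^2)<1$.*

*(a) The equation*
$$Y_t=R_\infty X_0+\sqrt{cg_\infty}\int_{-\infty}^tf(t-s)\sigma(Y_s)\,dW_s,\qquad t\in\mathbb R,\tag{3}$$
*has a unique progressively measurable solution bounded in $L^2$. It is strictly stationary and has a continuous version. If $R_\infty=0$, it is mixing and does not depend on $X_0$.*

*(b) For every $h>0$,*
$$E\sup_{T\le t\le T+h}|X_t-Y_t|^2\longrightarrow0\qquad(T\to\infty).$$
*If $R(t)-R_\infty=O(t^{-\beta})$ for some $\beta>0$, this quantity is $O(T^{-2\beta})$.*

So for the rough fractional kernel, the law of $X_{T+\cdot}$ on $C([0,h])$ converges in $\mathcal W_2$ at rate $T^{-\alpha}$. For quadratic $\sigma^2$ the hypotheses are $c\kappa_2<1$ and $X_0\in L^2$. At Hurst index $\alpha-\frac12=0.1$, [P] needs $c\kappa_2<0.05$ and a moment of order above five.

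Both the rate and the threshold are optimal.

- Since $EX_T-EY_T=(R(T)-R_\infty)EX_0$, the Wasserstein distance is at least $(R(T)-R_\infty)|EX_0|$.
- Let $\sigma^2=1+L^2x^2$ and $w=\liminf_{t\to\infty} EX_t^2$. Itô's isometry and Fatou's lemma give $w\ge c(1-R_\infty^2)(1+L^2w)$. Hence $EX_t^2\to\infty$ when $cL^2(1-R_\infty^2)\ge1$.

**Theorem 2 (existence for general $\sigma$).** *Let $\sigma$ be $L$-Lipschitz and nowhere zero. Let $X_0$ be any centred variable with variance $v\in(0,\infty)$.*

*(a) There is a locally bounded Borel $b\ge0$, unique up to null sets, such that $EX_t=0$ and $\operatorname{Var}X_t=v$ for all $t$. This $b$ is bounded.*

*(b) Let $s_*^2=\inf\{E\sigma^2(\xi):E\xi=0,\ E\xi^2=v\}$. If $vL^2(1-R_\infty^2)<s_*^2$, then Theorem 1(b) holds for this $X$. The limit $Y$ is a continuous, strictly stationary solution of (3), with variance $v$ and $c=v/E\sigma^2(Y_0)$.*

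In Theorem 2, $E\sigma^2(X_t)$ need not be constant. The next two theorems show that one cannot ask for more in general.

**Theorem 3 (classification of type II regimes).** *Let $K$ be rough. Let $\sigma$ be continuous with at most linear growth, and let $\sigma^2$ be locally Lipschitz. Suppose that, for some $b$ and some $t_0>0$, a continuous weak solution of (2) has the same law $\mu$ at all times $t\in[0,t_0]$. If $\mu$ has finite positive variance, then $\sigma$ is constant on $\mathbb R$ and $\mu$ is a centred Gaussian law.*

The converse is [P, Proposition 3.3(b)]. In particular, no stabilizer and no non-degenerate $L^2$ initial law gives constant marginals in the rough Heston model, or in the quadratic rough Heston model with $\kappa_2>0$.

Fix $0<\sigma_-<\sigma_+$ and $L>0$. Let $\mathcal S$ be the set of $L$-Lipschitz functions $\mathbb R\to[\sigma_-,\sigma_+]$. It is complete for the uniform distance.

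**Theorem 4 (type I is exceptional).** *Let $K$ be rough. The set of $\sigma\in\mathcal S$ admitting a type I regime, for some $b$ and some initial law, is meagre in $\mathcal S$. This remains true if the regime is only required on some interval $[0,t_0]$.*

Thus the answer to Pagès's question is "always" for constant mean and variance, and "generically never" for type I. We do not decide whether some exceptional non-quadratic $\sigma^2$ admits a type I regime, and we do not treat $\alpha>1$.

## 2. The stabilizer

We use two facts from [GLS, Chapter 5, Theorems 3.1 and 5.4] about a nonzero, locally integrable, completely monotone kernel. Its resolvent is completely monotone and integrable. It also has a resolvent of the first kind, which is a nonnegative point mass at $0$ plus a completely monotone function.

In particular, $f$ and $R$ are positive and completely monotone, hence log-convex. Since $0\le\lambda K-f\le\lambda^2K*K$, we have $f(t)\sim\lambda K_0t^{\alpha-1}$ at $0$. Therefore $f\in L^2(0,\infty)$, and $V(t)\sim(2\lambda K_0/\alpha)t^\alpha$ at $0$.

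**Lemma 5.** *Convolution with $f^2$ is injective on every $L^1(0,t_0)$. The equation $f^2*g=V$ has a positive nondecreasing solution on $(0,\infty)$, and*
$$0\le g_\infty-g(t)\le\frac{R(t)^2-R_\infty^2}{\|f\|_2^2}.\tag{4}$$
*If $K$ is rough, then $g(t)\sim g_0t^{1-\alpha}$ as $t\downarrow0$, for some $g_0>0$.*

*Proof.* The function $f^2$ is completely monotone. So there is a measure $\ell=\ell_0\delta_0+\ell_1(s)ds$, with $\ell_0\ge0$ and $\ell_1\ge0$ nonincreasing, such that $f^2*\ell=1$ on $(0,\infty)$. Convolving with $\ell$ proves injectivity. The function $g=(2Rf)*\ell$ satisfies $f^2*g=1*(2Rf)=V$.

For monotonicity we adapt the idea behind Brown's theorem on the age of a renewal process [B]. Write $g(t)=\int(2R/f)\,d\pi_t$, where
$$\pi_t(du)=f^2(u)\ell_1(t-u)\mathbf 1_{\{0<u<t\}}du+\ell_0f^2(t)\delta_t(du)$$
is a probability measure. For fixed $r>0$, $\pi_t((0,r])$ equals $1$ if $t\le r$, and $\int_0^rf^2(u)\ell_1(t-u)du$ if $t>r$. It is thus nonincreasing in $t$. The function $R/f$ is nondecreasing because $R$ is log-convex. Hence $g$ is nondecreasing.

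Monotone convergence in $f^2*g=V$ identifies its limit as $g_\infty$. The inequality $V(t)\le g(t)\|f\|_2^2$ then gives (4).

If $\alpha<1$, the Laplace transform of $\ell$ is asymptotic to a positive multiple of $z^{2\alpha-2}$ as $z\to\infty$. So $\ell_0=0$. Karamata's Tauberian theorem and the monotone density theorem [BGT, §1.7] give $\ell_1(t)\sim Ct^{1-2\alpha}$ at $0$, with $C>0$. Convolving with $2Rf$ gives the last claim. ∎

By (2), $EX_t=R(t)EX_0$ and
$$\operatorname{Var}X_t=R(t)^2\operatorname{Var}X_0+\int_0^tf^2(t-s)b^2(s)E\sigma^2(X_s)\,ds .$$
Let $v=\operatorname{Var}X_0$. By injectivity, the mean and variance are constant on $[0,t_0]$ if and only if
$$EX_0=0\quad\text{and}\quad b^2(t)\,E\sigma^2(X_t)=v\,g(t)\ \text{ for a.e. }t\le t_0.\tag{5}$$
From now on put $k(t,s)=f(t-s)\sqrt{g(s)}$, so that $\int_0^tk(t,s)^2ds=V(t)$.

## 3. Proofs of Theorems 1 and 2

### 3.1 A maximal inequality in $L^2$

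The following lemma removes the need for higher moments.

**Lemma 6.** *Let $H$ be progressively measurable with $\sup_sEH_s^2<\infty$, and let $I_t=\int_{-\infty}^tf(t-s)H_s\,dW_s$. Suppose that $H^*=\operatorname{ess\,sup}_{[T-1,T+1]}|H|$ is in $L^2$. Then $I$ has a continuous version on $[T,T+1]$, and for every $\varepsilon>0$,*
$$E\sup_{[T,T+1]}I^2\le\varepsilon E(H^*)^2+C_\varepsilon EI_{T+1}^2 ,$$
*where $C_\varepsilon$ depends only on $\varepsilon$ and $f$.*

*Proof.* Split $I=J+N$ into the integrals over $s\le T-1$ and $s>T-1$.

Log-convexity gives $|f'|\le Cf$ on $[1,\infty)$. So for $s\le T-1$ and $t,t'\in[T,T+1]$,
$$f(t-s)\le Cf(T+1-s),\qquad|f(t-s)-f(t'-s)|\le C|t-t'|f(T+1-s).$$
Hence $EJ_T^2\le CEI_{T+1}^2$ and $E(J_t-J_{t'})^2\le C|t-t'|^2EI_{T+1}^2$. Kolmogorov's criterion gives a continuous version with $E\sup J^2\le CEI_{T+1}^2$.

For $N$, fix $p>4/(2\alpha-1)$, let $1/q=1/2-1/p$, and put $A=\int_{T-1}^{T+1}|H_s|^pds$. Extend $f$ by zero to the negative half-line. Since $f$ decreases on $(0,\infty)$,
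$$\|f(\cdot+h)-f\|_q^q\le2\int_0^hf^q\le Ch^{1+(\alpha-1)q},\qquad 0<h\le2 .$$
The Burkholder–Davis–Gundy and Hölder inequalities give
$$E|N_t-N_{t'}|^p\le C|t-t'|^{p(\alpha-1/2)-1}EA,\qquad t,t'\in[T-1,T+1].$$
The exponent exceeds $1$ and $N_{T-1}=0$, so $E\sup|N|^p\le CEA$.

We lower the exponent by Lenglart's stopping argument. Apply the last bound to $H$, set to zero once $\int_{T-1}^t|H|^p$ reaches $y^p$. This does not change $N$ on $\{A<y^p\}$. Thus $N$ has a continuous version, and
$$P(\sup|N|>y)\le P(A\ge y^p)+Cy^{-p}E\min(A,y^p).$$
Integrating against $2y\,dy$ gives $E\sup N^2\le CEA^{2/p}$. Finally,
$$A^{2/p}\le(H^*)^{2(1-2/p)}\Big(\int_{T-1}^{T+1}H^2\Big)^{2/p}\le\varepsilon(H^*)^2+C_\varepsilon\int_{T-1}^{T+1}H^2,$$
and $E\int_{T-1}^{T+1}H^2\le f(2)^{-2}EI_{T+1}^2$. ∎

### 3.2 A common formulation, and proof of Theorem 2(a)

We define a closed set $\mathcal D\subset L^2$, a deterministic number $\gamma(\xi)$ for each $\xi\in\mathcal D$, and $\Phi(\xi)=\gamma(\xi)\sigma(\xi)$.

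- For Theorem 1, let $\mathcal D=L^2$, $\gamma=\sqrt c$ and $L_\Phi=\sqrt c\,L$.
- For Theorem 2, let $\mathcal D=\{\xi:E\xi=0,\ E\xi^2=v\}$, $\gamma(\xi)=\sqrt v/\|\sigma(\xi)\|_2$ and $L_\Phi=\sqrt v\,L/s_*$.

The second choice is a McKean–Vlasov normalisation, like the one used to calibrate local stochastic volatility models. It is well defined because Chebyshev's inequality gives $s_*^2\ge\frac12\min_{|x|\le\sqrt{2v}}\sigma^2(x)>0$.

In both cases $\gamma$ is bounded and Lipschitz on $\mathcal D$, and
$$\|\Phi(\xi)-\Phi(\xi')\|_2\le L_\Phi\|\xi-\xi'\|_2.\tag{6}$$
In the second case this follows from the Hilbert space inequality
$$\Big\|\frac x{\|x\|}-\frac y{\|y\|}\Big\|^2\le\frac{\|x-y\|^2}{\|x\|\,\|y\|}.$$

Consider the equation
$$X_t=R(t)X_0+\int_0^tk(t,s)\Phi(X_s)\,dW_s.\tag{7}$$
In the first case this is (2) with $b=\sqrt{cg}$.

In the second case, the right side has mean $0$ and variance $R^2v+Vv=v$. It therefore maps the set of adapted, $L^2$-continuous, $\mathcal D$-valued processes into itself. By (6), it is a contraction for the complete metric $\sup_te^{-Mt}\|X_t-X'_t\|_2$ once
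$$L_\Phi^2g_\infty\int_0^\infty e^{-2Mu}f^2(u)\,du<1,$$
which holds for large $M$. The fixed point solves (2) with the bounded function $b(t)=\sqrt{g(t)}\,\gamma(X_t)$.

Conversely, if some $b$ gives constant mean and variance, (5) shows that the corresponding solution satisfies (7). This determines $X$, and then $b$ almost everywhere. Theorem 2(a) is proved.

### 3.3 Proof of Theorem 1 and Theorem 2(b)

In both cases the hypothesis reads $\rho:=L_\Phi^2g_\infty\|f\|_2^2<1$.

**Step 1: the stationary process.** Define
$$(\mathcal TY)_t=R_\infty X_0+\sqrt{g_\infty}\int_{-\infty}^tf(t-s)\Phi(Y_s)\,dW_s$$
on progressively measurable, $L^2$-bounded, $\mathcal D$-valued processes. This map preserves that class, since in the second case the variance is $R_\infty^2v+(1-R_\infty^2)v=v$. It contracts the distance $\sup_t\|Y_t-Y_t'\|_2$ by the factor $\sqrt\rho$. Let $Y$ be its unique fixed point.

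Put $Y^n=\mathcal T^nY^0$, where $Y^0=0$ in the first case and $Y_t^0=\sqrt v(W_t-W_{t-1})$ in the second. Each $Y_t^n$, and hence $Y_t$, is a measurable function of $X_0$ and $(W_{t+u}-W_t)_{u\le0}$, and this function does not depend on $t$. So $Y$ is strictly stationary, $\gamma(Y_t)$ is constant, and $Y$ solves (3). If $R_\infty=0$, then $X_0$ does not appear. In that case $Y$ is a factor of the mixing shift of Brownian increments, so it is mixing.

Let $S_n=E\sup_{[0,1]}(Y^n)^2$. Lemma 6 with small $\varepsilon$, stationarity and $\sup_n\|Y_0^n\|_2<\infty$ give $S_{n+1}\le\frac12S_n+C$. So $(S_n)$ is bounded. The convergence $Y^n\to Y$ is geometric in $L^2$, so it holds $dP\otimes dt$-almost everywhere. Fatou's lemma gives $E\operatorname{ess\,sup}_{[0,1]}Y^2<\infty$. By Lemma 6 again, $Y$ has a continuous version.

**Step 2: convergence at fixed times.** Put $\bar R=R-R_\infty$, $\Delta=X-Y$ and $u(t)=E\Delta_t^2$. For $t\ge0$,
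$$\Delta_t=\bar R(t)X_0+\int_{-\infty}^tf(t-s)H_s\,dW_s,\qquad H_s=\mathbf 1_{\{s>0\}}\sqrt{g(s)}\,\Phi(X_s)-\sqrt{g_\infty}\,\Phi(Y_s).$$
By (4) and (6),
$$\|H_s\|_2\le L_\Phi\sqrt{g_\infty u(s)}+C\bar R(s),\qquad s>0 .$$
Fix $\rho'\in(\rho,1)$, and let $\mathsf p=f^2/\|f\|_2^2$. Itô's isometry gives
$$u\le e+\rho'\,\mathsf p*u,\qquad e(t)=C\Big(\bar R(t)^2+\int_t^\infty\mathsf p+(\mathsf p*\bar R^2)(t)\Big).\tag{8}$$
Here $u$ is locally bounded, and $e$ is bounded and tends to $0$. Taking suprema on $[0,T]$ shows that $u$ is bounded. Then (8) gives $\limsup u\le\rho'\limsup u$, so $u\to0$.

Now suppose $\bar R(t)=O(t^{-\beta})$. Since $f(t)\le2\bar R(t/2)/t$, we have $\mathsf p(t)=O(t^{-2\beta-2})$ at infinity. Let $w(t)=(1+t/M)^{2\beta}$, with $M$ so large that $\rho'\int\mathsf pw<1$. This weight satisfies $w(t)\le w(t-s)w(s)$. Hence $we$ is bounded, and $wu\le we+\rho'(w\mathsf p)*(wu)$. It follows that $wu$ is bounded, that is, $u(t)=O(t^{-2\beta})$.

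**Step 3: uniform convergence.** The numbers $D_j=E\sup_{[j,j+1]}\Delta^2$ are finite. By (4) and the properties of $\gamma$,
$$|H_s|\le C|\Delta_s|+C\big(\bar R(s)+\sqrt{u(s)}\big)|\sigma(Y_s)|,\qquad s>0 .$$
Lemma 6 with small $\varepsilon$ gives, for $j\ge1$,
$$D_j\le\tfrac13(D_{j-1}+D_j)+C\sup_{s\ge j-1}\big(\bar R(s)^2+u(s)\big).$$
Thus $D_j\le\frac12D_{j-1}+o(1)$. Under the rate hypothesis the $o(1)$ is $O(j^{-2\beta})$. Iterating gives $D_j\to0$, respectively $D_j=O(j^{-2\beta})$. Covering $[T,T+h]$ by unit intervals finishes the proof. ∎

## 4. Small-time scaling

From now on $K$ is rough. Small-time Gaussian limits were used in [FGW] to disprove the Markov property of Volterra processes. We need an expansion one order beyond that limit.

For $0<u<r\le1$, put
$$\kappa_t(r,u)=\sqrt{t/V(t)}\;k(tr,tu),\qquad\kappa(r,u)=C_\alpha(r-u)^{\alpha-1}u^{(1-\alpha)/2},$$
where $C_\alpha>0$ is chosen so that $\int_0^r\kappa(r,u)^2du=r^\alpha$. The asymptotics of $f$, $g$ and $V$ show that $\kappa_t/\kappa$ converges uniformly to a constant. Since $\int_0^1\kappa_t(1,u)^2du=1$, that constant is $1$:
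$$\sup_{0<u<r\le1}|\kappa_t(r,u)/\kappa(r,u)-1|\to0\qquad(t\downarrow0).\tag{9}$$

Let $B_u=W_{tu}/\sqrt t$ and
$$\zeta_r=\int_0^r\kappa(r,u)\,dB_u,\qquad\xi_r=\int_0^r\big(\kappa(1,u)-\kappa(r,u)\big)\,dB_u .$$
These Gaussian variables are independent of $X_0$, and their joint law does not depend on $t$. Put
$$\Theta(r)=\int_0^r\kappa(1,u)^2du=E(\zeta_r+\xi_r)^2 .$$
Then $d\Theta$ is a probability measure on $(0,1)$, and
$$\int_0^1(1-\Theta)\,d\Theta=\frac12,\qquad\mathfrak D:=\int_0^1E[\xi_r^2]\,d\Theta(r)>0.\tag{10}$$
The strict inequality holds because $\alpha\ne1$. Both remaining theorems rest on it.

## 5. Proof of Theorem 3

By (5), $\mu$ is centred, $\mu(\sigma^2)>0$, and $b^2$ is a positive multiple of $g$ almost everywhere on $[0,t_0]$. Multiplying $\sigma$ by a constant, we may assume
$$X_t=R(t)X_0+\int_0^tk(t,s)\sigma(X_s)\,dW_s .$$
Write $a=\sigma^2$ and $V=V(t)$, and fix $\varphi\in C_c^\infty(\mathbb R)$. All limits are as $t\downarrow0$.

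**Step 1: an exact identity.** Apply Itô's formula to the martingale
$$M_s=R(t)X_0+\int_0^sk(t,u)\sigma(X_u)\,dW_u,\qquad s\le t,$$
which ends at $X_t$. Since every $X_s$ has law $\mu$,
$$\mu(\varphi)-E\varphi(R(t)X_0)-\frac V2\mu(a\varphi'')=\frac{V^2}2\int_0^1\kappa_t(1,r)^2J_t(r)\,dr,\tag{11}$$
where
$$J_t(r)=V^{-1}E\big[\big(\varphi''(M_{rt})-\varphi''(X_{rt})\big)a(X_{rt})\big].$$
Since $R(t)=1-V/2-V^2/8+O(V^3)$, the left side of (11) equals
$$\frac V2\,\mu(x\varphi'-a\varphi'')+\frac{V^2}8\,\mu(x\varphi'-x^2\varphi'')+O(V^3).\tag{12}$$

**Step 2: $J_t$ is bounded.** We have $X_s\to X_0$ in $L^2$. By continuity and linear growth, $\sigma(X_s)\to\sigma(X_0)$ in $L^2$. Put $D=M_{rt}-X_{rt}$. Itô's isometry and (9) give
$$X_{rt}-X_0=\sqrt V\big(\sigma(X_0)\zeta_r+o(1)\big),\qquad D=\sqrt V\big(\sigma(X_0)\xi_r+o(1)\big),\tag{13}$$
with errors in $L^2$, uniformly in $r$. Also $E[D\mid X_0]=(R(t)-R(rt))X_0$.

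Let
$$\psi=a\varphi''',\qquad Q(x,d)=a(x)\int_0^1(1-y)\varphi^{(4)}(x+yd)\,dy .$$
The function $\psi$ is Lipschitz with compact support. The function $Q$ is continuous. It is also bounded: for large $|x|$ it vanishes unless $|d|\ge|x|/2$, and it then equals $a(x)\varphi''(x+d)/d^2$. Taylor's formula gives
$$J_t(r)=\frac{R(t)-R(rt)}V\mu(x\psi)+\frac{E[(\psi(X_{rt})-\psi(X_0))D]}V+\frac{E[Q(X_{rt},D)D^2]}V.\tag{14}$$
By (13), this is bounded uniformly in $r$ and small $t$.

**Step 3: first order.** The right side of (11) is $O(V^2)$. By (12), $\mu(a\varphi'')=\mu(x\varphi')$ for every $\varphi$.

Let $P(x)=\int_{(x,\infty)}y\,\mu(dy)$. Since $\mu$ is centred, $P\ge0$ and $\int P\,dx=\mu(x^2)<\infty$. In the sense of distributions, $P'=-x\mu$. So the finite signed measure $a\mu-P\,dx$ has zero second derivative, and therefore vanishes. Consequently
$$a\mu=P\,dx,\qquad\mu(a\chi')=\mu(x\chi)\tag{15}$$
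for every compactly supported Lipschitz function $\chi$.

**Step 4: second order.** We pass to the limit in each term of (14), for fixed $r$.

In the first term, $(R(t)-R(rt))/V\to-\frac12(1-r^\alpha)$.

In the second, (13) and the Lipschitz property let us replace $X_{rt}$ by $X_0+\sqrt V\sigma(X_0)\zeta_r$ and $D$ by $\sqrt V\sigma(X_0)\xi_r$. By (15), $\mu$ is absolutely continuous on $\{a>0\}$. So $\psi$ is almost surely differentiable at $X_0$ on $\{\sigma(X_0)\neq0\}$, and dominated convergence applies.

In the third, $D^2/V$ is uniformly integrable as $t\downarrow0$ by (13), and $Q(X_{rt},D)\to\frac12(a\varphi^{(4)})(X_0)$ boundedly in probability. Therefore
$$J_t(r)\to-\tfrac12(1-r^\alpha)\mu(x\psi)+E[\zeta_r\xi_r]\,\mu(a\psi')+\tfrac12E[\xi_r^2]\,\mu(a^2\varphi^{(4)}).$$

Put $A_1=\mu(x\psi)$ and $A_2=\int Pa'\varphi'''dx$. By (15), $\mu(a\psi')=A_1$ and $\mu(a^2\varphi^{(4)})=A_1-A_2$. Since $\Theta(r)=r^\alpha+2E[\zeta_r\xi_r]+E[\xi_r^2]$, the limit equals
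$$-\tfrac12(1-\Theta(r))A_1-\tfrac12E[\xi_r^2]A_2 .$$
By (9), (10) and dominated convergence, the right side of (11) divided by $V^2$ tends to $-A_1/8-\mathfrak DA_2/4$.

On the other hand, (15) with $\chi=x\varphi''$ gives $\mu(x^2\varphi'')=\mu(a\varphi'')+A_1=\mu(x\varphi')+A_1$. By (12), the left side of (11) divided by $V^2$ tends to $-A_1/8$. Since $\mathfrak D>0$, we conclude that $A_2=0$.

**Step 5: conclusion.** As $\varphi$ is arbitrary, $Pa'$ agrees almost everywhere with a polynomial of degree at most two. Let $I$ be the interior of the convex hull of $\operatorname{supp}\mu$. Then $P>0$ on $I$ and $P=0$ outside $\bar I$.

If $I\neq\mathbb R$, the polynomial vanishes on a half-line, so it is zero. If $I=\mathbb R$, note that $xP(x)\le\int_{(x,\infty)}y^2\mu(dy)\to0$ as $x\to+\infty$. A nonzero polynomial would force $a'(x)/x$ to tend to $+\infty$ or to $-\infty$, off a null set. This contradicts $0\le a\le C(1+x^2)$.

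So in both cases $a$ equals a constant $a_0$ on $\bar I$, and $a_0=\mu(a)>0$. Then $\mu=a_0^{-1}P\,dx$ and $P'=-xP/a_0$ on $\mathbb R$. Hence $\mu=\mathcal N(0,a_0)$ and $I=\mathbb R$. The continuous function $\sigma$ has constant square, so it is constant. ∎

## 6. Proof of Theorem 4

We add a small, rapid oscillation to $\sigma^2$. To second order, the initial law then contributes only a finite-dimensional family of time profiles to $E\sigma^2(X_t)$. The oscillation also creates one profile outside that family, which no initial law can cancel.

### 6.1 The profiles

For $z>0$, define
$$d_\pm(r)=E(\zeta_1\pm\zeta_r)^2,\qquad F_\pm(z)=z\int_0^1e^{-zd_\pm(r)/2}\,d\Theta(r),$$
$$\mathcal V=\operatorname{span}\{1,\ z,\ e^{-z/2},\ ze^{-z/2},\ z^2e^{-z/2}\}.$$

**Lemma 7.** *There are $z_1,\dots,z_N>0$ and real numbers $w_1,\dots,w_N$ such that $\sum_jw_jF_-(z_j)=1$ and $\sum_jw_jh(z_j)=0$ for all $h\in\mathcal V+\mathbb RF_+$.*

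*Proof.* Point evaluations span the dual of any finite-dimensional space of functions. So it suffices to show that $F_-\notin\mathcal V+\mathbb RF_+$.

We have $d_\pm(r)=1+r^\alpha\pm2E[\zeta_1\zeta_r]$, where
$$E[\zeta_1\zeta_r]=C_\alpha^2\,r\int_0^1(1-ry)^{\alpha-1}(1-y)^{\alpha-1}y^{1-\alpha}\,dy .$$
This covariance is nonnegative and real-analytic on $(0,1)$. It tends to $0$ as $r\downarrow0$ and to $1$ as $r\uparrow1$. Hence $d_\pm$ are analytic and non-constant, so the image measures $\nu_\pm$ of $d\Theta$ under $d_\pm$ have no atoms. Moreover, $\nu_-$ is carried by $[0,2]$, while $\nu_+$ is carried by $[0,4]$ and charges $(2,4]$.

Suppose that
$$F_-=c_0+c_1z+(c_2+c_3z+c_4z^2)e^{-z/2}+c_5F_+ .$$
Letting $z\downarrow0$ gives $c_2=-c_0$. Divide by $z$ and use the injectivity of the Laplace transform on compactly supported distributions:
$$\nu_--c_5\nu_+-\tfrac{c_0}2\operatorname{Leb}_{[0,1]}=c_1\delta_0+c_3\delta_1+2c_4\delta_1' .$$
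The left side is an atomless measure and the right side is supported in $\{0,1\}$. So both vanish. Restricting to $(2,4]$ gives $c_5=0$. Thus $\nu_-$ is uniform on $[0,1]$ and has mean $\frac12$.

However, $\zeta_1-\zeta_r=\xi_r+\int_r^1\kappa(1,u)\,dB_u$, so $d_-(r)=E[\xi_r^2]+1-\Theta(r)$. By (10), the mean of $\nu_-$ is $\frac12+\mathfrak D$. This is a contradiction. ∎

### 6.2 The expansion

Let $\sigma_0$ be smooth with bounded derivatives of all orders, with $\sigma_-<\inf\sigma_0\le\sup\sigma_0<\sigma_+$ and $\sup|\sigma_0'|<L$. Such functions are dense in $\mathcal S$: mollify, then contract slightly towards $(\sigma_-+\sigma_+)/2$. Put
$$a_0=\sigma_0^2,\qquad\Lambda(x)=\int_0^x\frac{dy}{\sigma_0(y)},\qquad a=a_0+\eta\delta\cos(\Lambda/\delta),\qquad\sigma=\sqrt a .$$
Uniformly on $\mathbb R$, as $\delta\downarrow0$,
$$\begin{gathered}a'=a_0'-\frac\eta{\sigma_0}\sin\frac\Lambda\delta,\qquad a''=-\frac\eta{\delta a_0}\cos\frac\Lambda\delta+O(1),\\ \sigma=\sigma_0+\frac{\eta\delta}{2\sigma_0}\cos\frac\Lambda\delta+O(\delta^2).\end{gathered}\tag{16}$$
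Since $\sigma'=a'/(2\sigma)$, we can fix $\eta>0$ so small that $\sigma\in\mathcal S$ for all small $\delta$.

Fix an integer $n\ge1$, and let $c\in[1/n,n]$. Let $X$ solve (2) with this $\sigma$, with $b=\sqrt{cg}$ and with $X_0=x$. For $z>0$ and small $\delta$, define $t=t(z)$ by $cV(t)=z\delta^2$. Put $\theta=\Lambda(x)/\delta$.

**Lemma 8.** *There are functions $\Pi_{x,c,\delta}\in\mathcal V$ such that, for each fixed $z>0$,*
$$Ea(X_{t(z)})=\Pi_{x,c,\delta}(z)-\frac{\eta^2\delta^2}{4a_0(x)}\big(F_-(z)+\cos(2\theta)F_+(z)\big)+o(\delta^2)(1+x^2)$$
*as $\delta\downarrow0$, uniformly in $x\in\mathbb R$ and $c\in[1/n,n]$.*

*Proof.* Put
$$G_s=\frac{\sqrt c}\delta\int_0^sk(s,u)\,dW_u,\qquad U_s=x+\delta\sigma(x)G_s,$$
$$Z=\sqrt c\int_0^tk(t,s)\big(\sigma(U_s)-\sigma(x)\big)dW_s .$$
Then $G_t\sim\mathcal N(0,z)$, $\operatorname{Var}G_s\le z$ for $s\le t$, and $R(t)-1=-z\delta^2/(2c)+O(\delta^4)$.

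Recall that $\sigma\le\sigma_+$ and that $\sigma$ is $L$-Lipschitz. Three successive applications of Itô's isometry give, for $s\le t$,
$$\|X_s-x\|_2\le C\delta(1+|x|),\qquad\|X_s-U_s\|_2\le C\delta^2(1+|x|),$$
$$\|X_t-U_t-(R(t)-1)x-Z\|_2\le C\delta^3(1+|x|).$$
Since $a'=O(1)$ and $a''=O(1/\delta)$, Taylor's formula yields
$$Ea(X_t)=Ea(U_t)+(R(t)-1)x\,Ea'(U_t)+E[a'(U_t)Z]+O(\delta^3)(1+x^2).\tag{17}$$
We also have
$$\Lambda(U_s)/\delta=\theta+G_s+\delta(p_1G_s+p_2G_s^2)+O(\delta^2|G_s|^3),\tag{18}$$
where $p_1=(\sigma(x)/\sigma_0(x)-1)/\delta$ and $p_2=\frac12\Lambda''(x)a(x)$ are bounded and independent of $z$.

*First term of (17).* By (18),
$$\begin{aligned}Ea(U_t)={}&a_0(x)+\tfrac12\delta^2a_0''(x)a(x)z+\eta\delta\,E\cos(\theta+G_t)\\&-\eta\delta^2E\big[(p_1G_t+p_2G_t^2)\sin(\theta+G_t)\big]+O(\delta^3).\end{aligned}$$
For $j=0,1,2$, $E[G_t^je^{iG_t}]$ equals $e^{-z/2}$ times $1$, $iz$ and $z-z^2$ respectively. So this term is an element of $\mathcal V$, up to $O(\delta^3)$.

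*Second term.* By (16) and (18), it equals
$$-\frac{z\delta^2x}{2c}\Big(a_0'(x)-\frac{\eta\sin\theta}{\sigma_0(x)}e^{-z/2}\Big)+O(\delta^3|x|).$$
The main part again lies in $\mathcal V$.

*Third term.* Gaussian integration by parts (the duality formula, [N, §1.3]) gives
$$E[a'(U_t)Z]=c\,\sigma(x)\int_0^tk(t,s)^2E\big[a''(U_t)\big(\sigma(U_s)-\sigma(x)\big)\big]ds .$$
By (16) and (18),
$$a''(U_t)=-\frac{\eta\cos(\theta+G_t)}{\delta a_0(x)}+O(1+G_t^2),$$
$$\sigma(U_s)-\sigma(x)=\delta\sigma_0(x)\Big(\sigma_0'(x)G_s+\frac{\eta\,(\cos(\theta+G_s)-\cos\theta)}{2a_0(x)}\Big)+O\big(\delta^2(1+G_s^2)\big).$$
Substitute $s=rt$, so that $c\,k(t,s)^2ds=z\delta^2\kappa_t(1,r)^2dr$. By (9), $G_{rt}=\sqrt z\zeta_r+o(1)$ in $L^2$, uniformly in $r$. Up to a uniform $o(\delta^2)$, the third term is therefore
$$-\eta\delta^2z\int_0^1E\Big[\cos(\theta+\sqrt z\zeta_1)\Big(\sigma_0'(x)\sqrt z\zeta_r+\frac{\eta\,(\cos(\theta+\sqrt z\zeta_r)-\cos\theta)}{2a_0(x)}\Big)\Big]d\Theta(r).$$
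Now use the three identities
$$E[\sqrt z\zeta_r\cos(\theta+\sqrt z\zeta_1)]=-z\,E[\zeta_1\zeta_r]\,e^{-z/2}\sin\theta,$$
$$E\cos(\theta+\sqrt z\zeta_1)=e^{-z/2}\cos\theta,$$
$$E[\cos(\theta+\sqrt z\zeta_1)\cos(\theta+\sqrt z\zeta_r)]=\tfrac12\big(e^{-zd_-(r)/2}+\cos(2\theta)e^{-zd_+(r)/2}\big).$$
The first two contribute elements of $\mathcal V$. The third gives the stated combination of $F_-$ and $F_+$. ∎

### 6.3 Conclusion

Let $\mathcal S_n$ be the set of $\tilde\sigma\in\mathcal S$ with the following property. For some $c\in[1/n,n]$ and some $X_0$ with $EX_0^2\le n\sigma_+^2$, the solution $\tilde X$ with coefficient $\tilde\sigma$ and $b=\sqrt{cg}$ has $E\tilde\sigma^2(\tilde X_t)$ constant on $[0,1/n]$.

By (5), a type I regime on $[0,t_0]$ has $b^2=cg$ there for some $c>0$, and $EX_0^2=cE\tilde\sigma^2(X_0)\le c\sigma_+^2$. So its coefficient belongs to some $\mathcal S_n$. It remains to show that each $\mathcal S_n$ is nowhere dense.

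Take $\sigma_0$ and $\sigma$ as in §6.2, and $z_j,w_j$ as in Lemma 7. Apply Lemma 8 conditionally on $X_0=x$, sum against the weights $w_j$, and then integrate over $x$. For all small $\delta$, all $c\in[1/n,n]$ and all $X_0$ with $EX_0^2\le n\sigma_+^2$, this gives
$$\sum_jw_jE\sigma^2(X_{t(z_j)})\le-\frac{\eta^2\delta^2}{8\sigma_+^2}.\tag{19}$$
Take $\delta$ small enough that also $t(z_j)\le1/n$ and $L\delta\sqrt{z_j}\le\frac12$ for all $j$ and $c$.

Let $\tilde\sigma\in\mathcal S$ and $\varepsilon=\|\tilde\sigma-\sigma\|_\infty$. Let $\tilde X$ be the solution with coefficient $\tilde\sigma$ and the same $X_0$, $W$ and $c$. By Itô's isometry, $y_j=\sup_{s\le t(z_j)}\|\tilde X_s-X_s\|_2$ satisfies $y_j\le\delta\sqrt{z_j}(\varepsilon+Ly_j)$. Hence $Ly_j\le\varepsilon$, and
$$\big|E\tilde\sigma^2(\tilde X_{t(z_j)})-E\sigma^2(X_{t(z_j)})\big|\le4\sigma_+\varepsilon .$$
So the sum in (19) stays strictly negative for all $\tilde\sigma$ in a ball around $\sigma$, whose radius does not depend on $c$ or $X_0$.

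Since $1\in\mathcal V$, we have $\sum_jw_j=0$. A negative sum is thus incompatible with $E\tilde\sigma^2(\tilde X_t)$ being constant on $[0,1/n]$, so the ball misses $\mathcal S_n$. Its centre tends to $\sigma_0$ as $\delta\downarrow0$, and the functions $\sigma_0$ are dense. Hence $\mathcal S_n$ is nowhere dense. ∎

Taking $\sigma_0=1$ gives an explicit example. For any $n$ and $\eta>0$, and all small $\delta$, the smooth coefficient $\sigma(x)=\sqrt{1+\eta\delta\cos(x/\delta)}$ has no type I regime with $c\in[1/n,n]$. Its Lipschitz constant is at most $\eta$, so no smallness condition on $cL^2$ restores existence.
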